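\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Cay}{\mathrm{Cay}}

\title{A short proof of the criterion for\\ subgroup perfect codes in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\openup 0.5\jot
\maketitle

\begin{abstract}
A subgroup $H$ of a finite group $G$ is a perfect code in some Cayley graph of $G$ exactly when it has an inverse-closed transversal. By a theorem of Chen, Wang and Xia and of Zhang and Zhou, this happens if and only if an involution occurs in every inverse-closed double coset, other than $H$, that consists of an odd number of left cosets. The known proofs assemble the transversal through a case analysis of the double cosets. We give a proof that needs neither the assembly nor the cases. Under the stated condition, any maximal inverse-closed partial transversal is already a transversal, as one sees by comparing the sizes of the two ends of a single chain of inclusions.
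\end{abstract}

\section{Introduction}

Graphs in this paper are simple and undirected. Except in Remark \ref{infinite}, groups are finite. An \emph{involution} is an element of order $2$, and a \emph{$2$-element} is an element whose order is a power of $2$.

A set $C$ of vertices of a graph is a \emph{perfect code} if each vertex is equal or adjacent to precisely one member of $C$. The notion goes back to Biggs \cite{Big}, who carried perfect error-correcting codes over to graphs.

\medskip
\textbf{Perfect codes in Cayley graphs.}~
A subset $S$ of a group $G$ is \emph{inverse-closed} if $S^{-1}=S$. When in addition $1\notin S$, the \emph{Cayley graph} $\Cay(G,S)$ is obtained by joining $u,v\in G$ whenever $vu^{-1}\in S$. Hamming graphs arise in this way, and a perfect linear code correcting one error is then a perfect code that is also a subgroup.

\medskip
\textbf{Subgroup perfect codes.}~
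Following Huang, Xia and Zhou \cite{HXZ18}, we say that a subgroup $H$ is a \emph{perfect code of $G$} if it is a perfect code in at least one Cayley graph of $G$. They characterized the normal subgroups with this property. A criterion for arbitrary subgroups was obtained by Chen, Wang and Xia \cite[Theorem 1.2]{CWX20} and by Zhang and Zhou \cite[Theorem 3.1]{ZZ21}. It is the central theorem of \cite{ZZ21}, and it underlies the later reduction of the problem to Sylow $2$-subgroups \cite{Z22}.

We know of two proofs. In both, the main work is to produce an inverse-closed transversal of $H$. Zhang and Zhou take a largest inverse-closed partial transversal $T$ containing $1$ and subject to $HTH=TH$. To preserve this constraint they must cover a whole set $H\{g,g^{-1}\}H$ at once. They enumerate the cosets in $HgH$ and $Hg^{-1}H$ and give three formulas for the new representatives, one for each of three cases. The step is delicate, and it had to be corrected after publication (see the preface to the revised version of \cite{ZZ21}).

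The proof of Chen, Wang and Xia is the simpler of the two. They define a graph on the cosets of $H$ and show that each component is complete or is complete bipartite with equal parts. They then delete a vertex from every component of odd order, choose a perfect matching of what remains, and lift each of its edges to a pair of mutually inverse elements. The same method is used in \cite{XZZ25}.

\medskip
\textbf{Main results.}~
We prove the criterion in the full form given by Zhang and Zhou, including their assertion about $2$-elements (see Theorem \ref{main}). The idea is to drop the constraint $HTH=TH$. Let $T$ be any maximal inverse-closed partial transversal, suppose that it misses $gH$, and put $X=T\cap HgH$. Maximality gives
\[
XH\cup gH\ \subseteq\ HgH\ \subseteq\ HX\cup Hg^{-1}.
\]
The set on the right is no larger than the set on the left, so all three are equal. This one count shows that $HgH$ is inverse-closed and also determines its size (see Lemma \ref{count}). It replaces the three constructions of \cite{ZZ21}, and it replaces the graph, the classification of components, the matching and the lifting of \cite{CWX20}. The same count describes all maximal inverse-closed partial transversals (see Corollary \ref{greedy}).

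No result from the literature on perfect codes is assumed, but several ingredients are borrowed. Lemma \ref{transversal} is from \cite{HXZ18}. The parity argument of Lemma \ref{parity} occurs in \cite{CWX20,ZZ21}. The use of an extremal partial transversal and the passage to a $2$-element come from \cite{ZZ21}. Comparing left and right cosets within a double coset is classical in the theory of common transversals; see \cite{BCZ14} for its history. What we believe to be new is Lemma \ref{count} and its use in place of a construction.

\section{Lemmas}

Fix a group $G$ and a subgroup $H$. A \emph{partial transversal} is a subset of $G$ with at most one element in each left coset of $H$. It is a \emph{transversal} if it misses no left coset. An inverse-closed partial transversal is \emph{maximal} if it is not properly contained in another one.

\begin{lem}
\label{transversal}
The subgroup $H$ is a perfect code of $G$ if and only if it has an inverse-closed transversal containing $1$.
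\end{lem}

\begin{proof}
Let $A$ be an inverse-closed subset of $G$ containing $1$. In $\Cay(G,A\setminus\{1\})$, a vertex $v$ is equal or adjacent to $h$ exactly when $vh^{-1}\in A$. So $H$ is a perfect code in this graph if and only if $|vH\cap A|=1$ for all $v\in G$.
\end{proof}

\begin{lem}
\label{parity}
If $g\in G\setminus H$ and $gH$ contains no involution, then every inverse-closed subset of $H\{g,g^{-1}\}H$ has even size.
\end{lem}

\begin{proof}
An inverse-closed subset of odd size has an element $z=z^{-1}$. As $z$ or $z^{-1}$ lies in $HgH$, we can write $z=agb$ with $a,b\in H$. Then $a^{-1}za=gba$ lies in $gH$ and has square $1$. It is an involution because $g\notin H$, a contradiction.
\end{proof}

The next lemma is the key step.

\begin{lem}
\label{count}
If a maximal inverse-closed partial transversal $T$ misses $gH$, then $HgH$ is inverse-closed and $|HgH|/|H|=|T\cap HgH|+1$.
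\end{lem}

\begin{proof}
Put $X=T\cap HgH$ and let $y\in gH$. The coset $y^{-1}H$ equals $gH$ or meets $T$, since otherwise $y$ and $y^{-1}$ could be added to $T$. Taking inverses, we see that $Hy$ equals $Hg^{-1}$ or meets $T$. In the latter case it meets $X$, as $Hy\subseteq HgH$. The cosets $Hy$ with $y\in gH$ cover $HgH$, so
\[
XH\cup gH\ \subseteq\ HgH\ \subseteq\ HX\cup Hg^{-1}.
\]
The left side consists of $|X|+1$ distinct left cosets, and the right side of at most $|X|+1$ right cosets. Hence both inclusions are equalities. The first equality gives $|HgH|/|H|=|X|+1$. The second gives $g^{-1}\in HgH$, so $HgH$ is inverse-closed.
\end{proof}

\section{The criterion for subgroup perfect codes}

The following is \cite[Theorem 3.1]{ZZ21}.

\begin{theorem}
\label{main}
Let $H$ be a subgroup of a group $G$, and write $m(g)=|H\{g,g^{-1}\}H|/|H|$ for $g\in G$.
\begin{enumerate}[\rm (a)]
\item The subgroup $H$ is a perfect code of $G$ if and only if $m(g)$ is even for every $g\in G\setminus H$ such that $gH$ contains no involution.
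\item If $H$ is not a perfect code of $G$, then some $2$-element $x\in G\setminus H$ has the following properties: $x^2\in H$, the index $|H:H\cap xHx^{-1}|$ is odd, and there is no involution in $xH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $H$ is a perfect code of $G$, and let $A$ be a transversal as in Lemma \ref{transversal}. The set $A\cap H\{g,g^{-1}\}H$ is inverse-closed and has $m(g)$ elements. So, by Lemma \ref{parity}, $m(g)$ is even whenever $g\notin H$ and $gH$ contains no involution.

Now suppose that $H$ is not a perfect code of $G$. Extend $\{1\}$ to a maximal inverse-closed partial transversal $T$. By Lemma \ref{transversal}, $T$ misses some coset $gH\neq H$. This coset contains no involution, since an involution in it could be added to $T$. By Lemma \ref{count}, $H\{g,g^{-1}\}H=HgH$ and $m(g)=|T\cap HgH|+1$. As $T\cap HgH$ is inverse-closed, Lemma \ref{parity} shows that $m(g)$ is odd.

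(b) Keep the element $g$ just found, and write $g^{-1}=agb$ with $a,b\in H$. Then $(ga)^2=b^{-1}a\in H$. Let $x=(ga)^s$, where $s$ is the odd part of the order of $ga$. Then $x$ is a $2$-element, $x^2\in H$ and $xH=gH$. In particular, $x\notin H$ and $xH$ contains no involution. Finally, under left multiplication by $H$, the coset $xH$ has stabilizer $H\cap xHx^{-1}$, and its orbit consists of the $m(g)$ left cosets in $HgH$. Hence $|H:H\cap xHx^{-1}|=m(g)$, which is odd.
\end{proof}

\section{Maximal partial transversals}

The proof places no restriction on how $T$ is built, so a greedy choice of representatives never has to be undone. To state this precisely, call a double coset $D$ of $H$ \emph{deficient} if $D=D^{-1}$, the number $|D|/|H|$ is odd, and no element of $D$ has square $1$. The corollary below can also be derived from the description of the components in \cite{CWX20}.

\begin{coro}
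\label{greedy}
Every maximal inverse-closed partial transversal misses exactly one left coset in each deficient double coset, and misses no other left coset. In particular, if $H$ is a perfect code of $G$, then every inverse-closed partial transversal extends to an inverse-closed transversal.
\end{coro}

\begin{proof}
Let $T$ be maximal. If $D$ is deficient, then $|T\cap D|$ is even while $|D|/|H|$ is odd, so $T$ misses a left coset in $D$.

Conversely, suppose that $T$ misses $gH$, and put $D=HgH$. By maximality, no element of $gH$ has square $1$, so Lemma \ref{parity} applies to $g$. Applied to subsets with one element, it shows that no element of $D$ has square $1$. By Lemma \ref{count}, $D$ is inverse-closed and $|D|/|H|=|T\cap D|+1$. This number is odd, so $D$ is deficient. The same equation shows that $gH$ is the only left coset in $D$ missed by $T$.

If $H$ is a perfect code of $G$, then some maximal $T$ misses no left coset. Hence no double coset is deficient, and every maximal $T$ is a transversal.
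\end{proof}

\begin{rem}
\label{infinite}
Theorem \ref{main} and Corollary \ref{greedy} hold, with the same proofs, for a finite subgroup $H$ of an infinite group $G$. Maximal inverse-closed partial transversals exist by Zorn's lemma, all counting takes place inside finite unions of cosets, and the element $ga$ in the proof of Theorem \ref{main}(b) has finite order because its square lies in $H$.
\end{rem}

\begin{thebibliography}{0}

\bibitem{Big}
N. L. Biggs, Perfect codes in graphs, {\em J. Combin. Theory Ser. B} 15 (1973) 289--296.

\bibitem{BCZ14}
J. Button, M. Chiodo and M. Zeron-Medina Laris, Coset intersection graphs for groups, {\em Amer. Math. Monthly} 121 (2014) 922--926; arXiv:1304.6111.

\bibitem{CWX20}
J. Chen, Y. Wang and B. Xia, Characterization of subgroup perfect codes in Cayley graphs, {\em Discrete Math.} 343 (2020) 111813; arXiv:1906.07368.

\bibitem{HXZ18}
H. Huang, B. Xia and S. Zhou, Perfect codes in Cayley graphs, {\em SIAM J. Discrete Math.} 32 (2018) 548--559.

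\bibitem{XZZ25}
B. Xia, J. Zhang and Z. Zhang, On subgroup perfect codes in vertex-transitive graphs, arXiv:2501.08101.

\bibitem{Z22}
J. Zhang, Characterizing subgroup perfect codes by $2$-subgroups, arXiv:2211.03120.

\bibitem{ZZ21}
J. Zhang and S. Zhou, On subgroup perfect codes in Cayley graphs, {\em European J. Combin.} 91 (2021) 103228. We refer to the revised version, arXiv:2006.11104.

\end{thebibliography}

\end{document}
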